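# EXACT SOLUTION AND SPECTRAL SINGULARITIES OF DISORDERED SUPERSYMMETRIC QUANTUM MECHANICS WITH ARBITRARY STEP LENGTHS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT —** The Witten Hamiltonian is studied for a superpotential which alternates between two levels on steps of independent random lengths. The known exact solution requires exponential lengths. Here the Lyapunov exponent and the integrated density of states are obtained at every positive energy, as a geometrically convergent series, for arbitrary non-lattice length distributions of finite mean. For a length density decaying as $\ell^{-1-\alpha}$, the density of states at the squared level of the steps is continuous if $\alpha>2$, jumps if $\alpha=2$ and diverges if $1<\alpha<2$. The amplitudes of these singularities and of the low energy singularities are computed. For $\alpha<1$ the energy levels are shown to converge to a random union of arithmetic progressions.

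## I – INTRODUCTION

Exact expressions for the spectrum of a disordered chain have been sought ever since Dyson's paper [1]. In the continuum they nearly always rest on a Markov property of the disorder. This paper removes that restriction for a class of Witten Hamiltonians [2]

$$H=-\frac{d^2}{dx^2}+\phi^2(x)+\phi'(x). \tag{1.1}$$

The operator (1.1) is the square of a Dirac operator with random mass. It also governs classical diffusion in a random force field, a problem solved for white noise in [3].

Comtet, Desbois and Monthus [4] let $\phi$ alternate between two values on steps of random lengths. Adapting a method of Benderskii and Pastur [5], they computed the integrated density of states $N(E)$ and the Lyapunov exponent $\gamma(E)$ for exponential lengths, that is, for the random telegraph process. For lengths of infinite mean they found $N(E)$ at the macroscopic scale. Their simulations suggested two further conclusions: that the telegraph density of states may jump at $E=\phi_0^2$, and that tails $\ell^{-1-\alpha}$ with $1<\alpha<2$ bring no new behaviour. We shall see that neither holds.

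Related solvable models also involve an exponential law or independent increments [6–8]. Explicit convergent series for Lyapunov exponents are known for positive matrices [9], a case which corresponds here to $E<0$. General spacing distributions have been treated at weak disorder [10].

At low energy, Dyson's singularity and the associated Lyapunov exponent are rigorously understood for lattice disorder of finite variance [11,12]. For symmetric disorder of infinite variance, Krishna and Bhatt [13] predicted a law $|\ln E|^{-\alpha}$ and evaluated its amplitude numerically. Localization for infinite mean spacings is studied in [14].

Throughout, $\phi$ takes in turn the values $\phi_0>0$ and $\phi_1<0$. The lengths of the steps are independent, and their law depends only on the type $j=0,1$. Neither law is concentrated on an arithmetic progression. Except in part VI, the means $m_j$ are finite. Two consecutive steps form a period, and we set

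$$m=m_0+m_1,\qquad F_0=\frac{\phi_0m_0+\phi_1m_1}{m},\qquad j'=1-j .$$

Part II sets up the phase formalism. Part III solves the model for arbitrary laws, the result being (3.6)–(3.7). Part IV determines the singularities at $E=\phi_j^2$, and part V those at $E=0$. Part VI gives the level statistics for infinite mean lengths. Three technical arguments are placed in the appendices.

## II – THE PHASE FORMALISM AND THE REFLECTION AMPLITUDE

Write $H=Q^\dagger Q$ with $Q=-d/dx+\phi$, and let $E=k^2$ with $k>0$. If $\chi$ is a real solution of $H\chi=E\chi$, then $\psi=\chi+iQ\chi/k$ obeys

$$\psi'=ik\psi+\phi\bar\psi . \tag{2.1}$$

On a step of type $j$ the phase $\theta=\arg\psi$ evolves according to

$$\theta'=v_j(\theta),\qquad v_j(\theta)=k-\phi_j\sin2\theta . \tag{2.2}$$

We denote this flow by $g^j_\ell$. Because the two levels have opposite signs,

$$\max(v_0,v_1)\ge k . \tag{2.3}$$

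Let $q_j=\sqrt{E-\phi_j^2}$. Above the threshold $E=\phi_j^2$, the phase gains $\pi$ over the length $\tau_j=\pi/q_j$. The product $v_j|\psi|^2$ is constant on a step, and $|\psi|^2$ is a quadratic form in $\cos q_jx$ and $\sin q_jx$. Measuring $x$ from a point where $v_j$ is largest, we therefore have

$$\frac1{v_j}=\frac{k-|\phi_j|\cos2q_jx}{q_j^2}. \tag{2.4}$$

The general solution of (2.1) is $\psi(x)=a(x)\psi(0)+b(x)\bar\psi(0)$, with $|a|^2-|b|^2=1$. The modulus of $a$ is comparable to the norm of the transfer matrix. Its continuous argument differs from $\theta(x)-\theta(0)$ by less than $\pi/2$. Hence, almost surely,

$$\Omega(E)\equiv\gamma(E)+i\pi N(E)=\lim_{x\to\infty}\frac{\ln a(x)}x . \tag{2.5}$$

The reflection amplitude $r=\bar b/a$ lies in the open unit disc, and

$$(\ln a)'=ik+\phi r,\qquad r'=-2ikr+\phi(1-r^2),\qquad r(0)=0 . \tag{2.6}$$

For a single step,

$$a_j(\ell)=\cos q_j\ell+ik\,\frac{\sin q_j\ell}{q_j}.$$

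The variable $z=e^{-2i\theta}$ obeys the same equation as $r$. Its flow is a Möbius transformation of the disc, again denoted by $g^j_\ell$. If $\theta(0)$ is uniform, the mean value property shows that the average of $e^{-2in\theta(x)}$ over $\theta(0)$ is $r(x)^n$ for $n\geq1$.

## III – SOLUTION FOR ARBITRARY STEP LENGTHS

### 1 — The complex Lyapunov exponent

Following Berezinskii [15] (see also [16,8]), we use the powers of $r$ as variables. With the normalization $R_n=r^n/\sqrt n$, $n\ge1$, the vector $R$ belongs to $\ell^2$. On a step of type $j$, equation (2.6) becomes

$$R'=-iL_jR+\phi_je_1, \tag{3.1}$$

where $e_1$ is the first basis vector and $L_j$ is the Hermitian tridiagonal matrix

$$(L_j)_{nn}=2kn,\qquad (L_j)_{n+1,n}=-(L_j)_{n,n+1}=i\phi_j\sqrt{n(n+1)} . \tag{3.2}$$

By Carleman's criterion $L_j$ is essentially self-adjoint. The components of $R$ decay exponentially, so $R$ lies in its domain, and

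$$R(\ell)=e^{-i\ell L_j}R(0)+\phi_j\int_0^\ell e^{-ixL_j}e_1\,dx . \tag{3.3}$$

The length of a step is independent of the incoming vector, so (3.3) can be averaged. Let $\hat f_j(p)=\langle e^{-ip\ell}\rangle_j$ be the characteristic function of the length, and define

$$T_j=\hat f_j(L_j),\qquad S_j=\frac{1-\hat f_j(L_j)}{iL_j}=\Big\langle\int_0^\ell e^{-ixL_j}dx\Big\rangle_j . \tag{3.4}$$

These operators satisfy $\|T_j\|\le1$ and $\|S_j\|\le m_j$. A step replaces $\langle R\rangle$ by $T_j\langle R\rangle+\phi_jS_je_1$.

The essential point, proved in Appendix A, is that

$$\|T_{j'}T_j\|\le\kappa<1, \tag{3.5}$$

uniformly for $k$ in any compact subset of $(0,\infty)$. Consequently the mean vector at the entrance of a step of type $j$ converges, whichever type starts the chain. Its limit is

$$R^j=\sum_{s=0}^\infty(T_{j'}T_j)^s\big(\phi_{j'}S_{j'}+\phi_jT_{j'}S_j\big)e_1 . \tag{3.6}$$

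By (2.6) and (3.3), a step increases $\langle\ln a\rangle$ by $\langle\ln a_j(\ell)\rangle_j+\phi_j(e_1,S_j\langle R\rangle)$. Since $(\ln a)'$ is bounded and the mean lengths are finite, the limit (2.5), taken along whole periods, also holds in the mean. We obtain, **for every $E>0$ and every admissible pair of laws**,

$$\boxed{\ \gamma(E)+i\pi N(E)=\frac1m\sum_{j=0,1}\Big[\langle\ln a_j(\ell)\rangle_j+\phi_j\,(e_1,S_jR^j)\Big]\ } \tag{3.7}$$

Stopping (3.6) after $s$ terms produces an error $O(\kappa^s)$. Neither a density nor any moment beyond the first is needed.

For exponential lengths of rate $n_j$, one has $T_j=n_j(n_j+iL_j)^{-1}$. The vectors (3.6) then satisfy

$$(n_{j'}+iL_{j'})R^j=n_{j'}R^{j'}+\phi_{j'}e_1 ,$$

which is the Fourier transform of the stationary equations solved in [4].

The last remark of part II shows that the phase modulo $\pi$, started from the uniform law, converges in law at the entrance of steps of type $j$. The limit $P_j$ is given by

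$$\int e^{-2in\theta}P_j(d\theta)=\sqrt n\,R^j_n . \tag{3.8}$$

The finite-chain moments are continuous in $k$ and converge locally uniformly. Thus $P_j$ is weakly continuous in $k$.

### 2 — The density of states

To differentiate $N$, we assume that the lengths have piecewise continuous densities $f_j$ such that

$$f_j\le\bar f,\qquad \bar f\text{ bounded and non-increasing},\qquad \int_0^\infty\ell\bar f(\ell)\,d\ell<\infty . \tag{3.9}$$

We express the density of states as an overlap of forward and backward phase distributions, a classical device [17].

Start from a uniform phase. Let $\theta_i$ be the phase after $i$ steps and $\Theta$ the phase after $M$ periods. If $\Phi_i$ is the map produced by the steps following the $i$-th, then

$$\partial_k\Theta=\sum_{i=1}^{2M}\Phi_i'(\theta_i)\,(\partial_kg_{\ell_i})(\theta_{i-1}),\qquad \partial_kg_\ell(\theta)=|v(g_\ell\theta)|\int_0^\ell\frac{dx}{|v(g_x\theta)|}. \tag{3.10}$$

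All terms are positive, and $\theta_{i-1}$, $\ell_i$ and $\Phi_i$ are independent.

The function $w_i=\langle\Phi_i'\rangle/\pi$ is the density of a uniform phase propagated backwards from the end of the chain. The reflection $\theta\to\pi/2-\theta$ preserves $v_j$, so it turns backward into forward propagation. For a step of type $j$ far from both ends, the density $p_i$ of $\theta_{i-1}$ therefore tends weakly to $P_j(\theta)$, and $w_i$ to $P_j(\pi/2-\theta)$.

We now change variable from $\ell_i$ to the outgoing phase $\theta'$. The average of the $i$-th term of (3.10) becomes $\pi\iint p_iK_jw_i$, with

$$K_j(\theta,\theta')=\sum_{\ell>0:\ g^j_\ell\theta\equiv\theta'}f_j(\ell)\int_0^\ell\frac{dx}{|v_j(g^j_x\theta)|}. \tag{3.11}$$

Appendix B shows that $P_j$ has a density and justifies the limit $M\to\infty$. It follows that $N$ is locally absolutely continuous on $(0,\infty)$. For $E\ne\phi_0^2,\phi_1^2$ its derivative is

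$$\rho(E)=\frac1{2km}\sum_{j=0,1}\int_0^\pi\!\!\int_0^\pi P_j(\theta)\,K_j(\theta,\theta')\,P_j\big(\tfrac\pi2-\theta'\big)\,d\theta\,d\theta' . \tag{3.12}$$

## IV – SINGULARITIES AT THE THRESHOLDS

We keep the assumption (3.9). Call a length in (3.11) *short* if $\ell\le\tau_j/4$, and *long* otherwise. All lengths count as short when $E\le\phi_j^2$. This splits (3.12) as

$$\rho=\rho_{\rm reg}+\rho_0+\rho_1,$$

where $\rho_j$ collects the long lengths of type $j$.

By Appendix B, $\rho_{\rm reg}$ is continuous on all of $(0,\infty)$. The function $\rho_j$ vanishes for $E\le\phi_j^2$ and is continuous for $E>\phi_j^2$. Any discontinuity of $\rho$ must therefore come from the limit $E\downarrow\phi_j^2$ in $\rho_j$.

### 1 — The density of states

We drop the index $j$. Label $\theta$ and $\theta'$ by their coordinates $x_0,x_1\in(-\tau/2,\tau/2]$ in (2.4). The lengths which connect them are $\ell_n=n\tau+x_1-x_0$, and

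$$K^{\rm long}=\sum_{\ell_n>\tau/4}f(\ell_n)\Big[\frac{k\ell_n}{q^2}-\frac{|\phi|}{2q^3}\big(\sin2qx_1-\sin2qx_0\big)\Big]. \tag{4.1}$$

By (2.4), the bracket is positive and at most $2k\ell_n/q^2$.

- **Rapidly decaying laws.** Suppose that $\ell^3f_j(\ell)\to0$. Then (4.1) is at most $o(1)\,q^{-2}\sum\ell_n^{-2}=o(1)$, uniformly in the phases. Thus $\rho_j\to0$ at the threshold. In particular, **the density of states of the telegraph model is continuous for all $E>0$**.

- **Broad laws.** Suppose that $f_j$ is regularly varying with index $-1-\alpha$, where $\alpha>1$. Divide (4.1) by $k\tau f(\tau)/q^2$. By Potter's bounds and the uniform convergence theorem [18], the ratio stays bounded as $q\to0$. When $qx_0$ and $qx_1$ tend to zero, it tends to $\sum_{n\ge1}n^{-\alpha}=\zeta(\alpha)$.

In the second case it remains to show that $qx_0$ and $qx_1$ tend to zero in probability. For fixed $\eta>0$, the condition $|qx_0|>\eta$ forces $v=O(q^2)$ by (2.4). This confines $\theta$ to an arc of length $O(q)$, on which $P_j$ is bounded by (B.2). The same argument applies to $x_1$. Therefore

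$$\boxed{\ \rho_j(E)\sim\frac{\zeta(\alpha)}{2\pi^2m}\,\tau_j^3f_j(\tau_j),\qquad E\downarrow\phi_j^2\ } \tag{4.2}$$

For $f_j(\ell)\sim c\,\ell^{-1-\alpha}$ this reads

$$\rho_j(E)\sim\frac{c\,\zeta(\alpha)}{2m\pi^\alpha}\,(E-\phi_j^2)^{\alpha/2-1}. \tag{4.3}$$

The density of states is thus continuous for $\alpha>2$, jumps by exactly $c/(12m)$ for $\alpha=2$, and diverges for $1<\alpha<2$. If $\phi_1=-\phi_0$, the contributions of the two types add.

The interpretation is simple. Just above its threshold, a long step behaves as a box with levels $q=n\pi/\ell$. The factor $\zeta(\alpha)$ is the sum over these levels.

### 2 — The Lyapunov exponent

We use the Thouless formula [17,19] in its subtracted form,

$$\gamma(E)-\gamma(E')=\int\ln\Big|\frac{t-E}{t-E'}\Big|\,dN(t). \tag{4.4}$$

Assume (4.3) with $1<\alpha<2$. If the thresholds coincide, assume it for both types and let $c$ be the sum of the two constants.

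Take $E'=\phi_j^2$ and $E=E'\pm\epsilon$. The energies far from $E'$, and the bounded part of $\rho$ near $E'$, contribute $O(\epsilon|\ln\epsilon|)$. In the remaining part we set $t=E'+\epsilon y$ and use dominated convergence. With $B=c\,\zeta(\alpha)/(\alpha m\pi^{\alpha-1})$, we find

$$\gamma(\phi_j^2-\epsilon)-\gamma(\phi_j^2)\sim\frac{B\,\epsilon^{\alpha/2}}{\sin(\pi\alpha/2)},\qquad \gamma(\phi_j^2+\epsilon)-\gamma(\phi_j^2)\sim B\cot\Big(\frac{\pi\alpha}2\Big)\,\epsilon^{\alpha/2}. \tag{4.5}$$

The Lyapunov exponent decreases through the threshold with a vertical tangent.

## V – LOW ENERGY STATES

The results on $N(E)$ in this part do not require (3.9). Set

$$h=\ln\frac1k=\tfrac12|\ln E|,\qquad W(x)=\int_0^x\phi .$$

The function $W$ rises by $U=\phi_0\ell$ on a step of type 0 and falls by $V=|\phi_1|\ell$ on a step of type 1.

Let $\nu(D)$ be the largest number, per unit length, of successive cycles made of a fall of $W$ by $D$ followed by a rise by $D$. The relation between such cycles and low energy states goes back to Eggarter and Riedinger [20], and was made rigorous on the lattice in [11]. We need a version which remains accurate when single steps are as large as $h$.

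Appendix C establishes the following two facts, with $C$ depending only on $\phi_0$ and $\phi_1$.

**(a)** For small $k$, one has $N(E)\ge\nu(h+C)$.

**(b)** Let $Ck<\eta\le1$. Each passage of $\theta$ through $(0,\pi/2)$ modulo $\pi$ contains an interval on which $W$ falls by at least

$$h-\ln(1/\eta)-C-\eta n,$$

where $n$ is the number of steps that the interval meets. This interval begins and ends on steps of type 1. For passages through $(\pi/2,\pi)$ the same holds with a rise and steps of type 0.

### 1 — Case $F_0=0$

Choose $\eta=h^{-3}$ in (b). Disjoint intervals meeting more than $h^3$ steps have density $O(h^{-3})$. Hence, for some constant $C'$,

$$\nu(h+C)\le N(E)\le\nu(h-C'\ln h)+O(h^{-3}). \tag{5.1}$$

To count the cycles, wait until $W$ lies $D$ below its running maximum, and complete the current step. Then wait until $W$ lies $D$ above its new running minimum, and complete the current step again. Repeating this procedure realizes the largest number of cycles, and successive cycles are independent and identically distributed. Thus

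$$\nu(D)=\frac1{m(t_\downarrow+t_\uparrow)},$$

where $t_\downarrow$ and $t_\uparrow$ are the two mean waiting times, counted in periods.

Suppose that $G(x)=\Pr(U>x)+\Pr(V>x)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$. Suppose also that $\Pr(U>x)/G(x)\to\omega$. On the scale of $1/G(D)$ periods, Skorokhod's invariance principle shows that $W/D$, sampled at the ends of the steps, converges to a centred stable process. Its Lévy tails are $\omega x^{-\alpha}$ upwards and $(1-\omega)x^{-\alpha}$ downwards.

The rescaled waiting times converge in law, since by self-similarity the limiting passage times are almost surely continuous at any fixed level. Their means converge as well. Indeed, each block of $\lceil1/G(D)\rceil$ periods produces the required move with a probability bounded below, which gives uniform exponential tails.

Define $\beta_\pm\in[\alpha-1,1]$ by

$$\beta_++\beta_-=\alpha,\qquad \sin\pi\beta_+:\sin\pi\beta_-=\omega:(1-\omega).$$

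We use a result of Kyprianou and Watson [21]. For the strictly stable process with Lévy tails $\pi^{-1}\Gamma(\alpha)\sin(\pi\beta_\pm)\,x^{-\alpha}$, the mean time needed to exceed the running minimum by 1 is

$$\frac{\Gamma(\beta_+)\Gamma(\beta_-+1)}{\Gamma(\alpha)\Gamma(\alpha+1)}.$$

The formula extends to $\omega=0,1$ by the same convergence argument. Adding the mirror expression gives $\Gamma(\beta_+)\Gamma(\beta_-)/\Gamma(\alpha)^2$ for a complete cycle.

Rescaling time gives the asymptotics of $\nu$. It is regularly varying with index $-\alpha$, so the two sides of (5.1) are equivalent:

$$\boxed{\ N(E)\sim\frac{\pi\,\Gamma(\alpha)}{\Gamma(\beta_+)\Gamma(\beta_-)\,(\sin\pi\beta_++\sin\pi\beta_-)}\ \frac{G\big(\frac12|\ln E|\big)}m\ } \tag{5.2}$$

For symmetric tails the first factor is $\Gamma(\alpha)\Gamma(1-\alpha/2)/\big(2\Gamma(\alpha/2)\big)$. This proves, for the present model, the law predicted in [13], and gives its amplitude in closed form for any asymmetry.

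If $\sigma^2={\rm Var}\,U+{\rm Var}\,V$ is finite, the limit is Brownian and each waiting time is asymptotic to $D^2/\sigma^2$. The same argument then gives Dyson's law,

$$N(E)\sim\frac{2\sigma^2}{m\ln^2E}. \tag{5.3}$$

### 2 — Case $F_0\neq0$

Take $F_0>0$; the opposite case follows by exchanging $U$ and $V$. We assume that the law of $V$ belongs to the class $\mathcal S^*$, meaning that

$$\int_0^x\Pr(V>y)\Pr(V>x-y)\,dy\sim2\langle V\rangle\Pr(V>x).$$

This class contains the regularly varying laws of index $\alpha>1$, the lognormal laws and the stretched exponential laws. It is closed under tail equivalence, and its members satisfy $\Pr(V>x+C)\sim\Pr(V>x)$. No further condition is placed on $U$.

For a lower bound, wait for a single step with $V\ge D$, and then for a rise by $D$. This takes on average $1/\Pr(V\ge D)+O(D)$ periods. Since $D\Pr(V\ge D)\to0$, fact (a) gives

$$N(E)\ge(1+o(1))\,\frac{\Pr(V>h)}m .$$

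For an upper bound, let each period consist of a rising step followed by a falling step. Put

$$X=V-\min(U,U_*)+2\eta,$$

with $U_*$ large and $\eta$ small, so that $\langle X\rangle<0$. By (b), each passage through $(0,\pi/2)$ yields a block of periods on which $\sum X\ge D$, where $D=h-C''$ and $C''$ does not depend on $k$. Different passages yield disjoint blocks, because a rising step separates them.

Let $t_D$ be the first time that the walk with increments $X$ exceeds its running minimum by $D$. Counting blocks greedily gives $mN\le1/\langle t_D\rangle$. Let $t_0$ be the first positive time at which the walk is nonpositive, and let $Y$ be its maximum up to $t_0$. Wald's identity gives

$$\frac1{\langle t_D\rangle}=\frac{\Pr(Y\ge D)}{\langle\min(t_0,t_D)\rangle}.$$

For a walk with negative mean and increments in $\mathcal S^*$, it is known that $\Pr(Y>D)\sim\langle t_0\rangle\Pr(X>D)$ [22]. Here $\Pr(X>D)\sim\Pr(V>h)$, and the denominator tends to $\langle t_0\rangle$. The two bounds therefore agree:

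$$\boxed{\ N(E)\sim\frac1m\Pr\Big(V>\tfrac12|\ln E|\Big)\ } \tag{5.4}$$

For the telegraph process, a bias replaces Dyson's singularity by a power of $E$ [4]. For a power-law tail of $V$, a singularity $|\ln E|^{-\alpha}$ is present at every positive bias.

### 3 — The Lyapunov exponent

Assume (3.9), and suppose that $N$ is regularly varying in $h$ with index $-\alpha<-1$. This covers (5.2), (5.3) with $\alpha=2$, and the power-law case of (5.4).

The zero modes $e^{\pm W}$ give $\gamma(0)=|F_0|$. Apply (4.4) with $E'=0$, and divide the integral into three ranges.

- For $t<E/2$, integration by parts gives $\int_0^{E/2}N(t)\,dt/t+O(N(E))$. This is asymptotic to $2hN(E)/(\alpha-1)$.
- For $t>2E$, the contribution is bounded by $2E\int_{2E}^\infty N(t)\,dt/t^2=O(N(E))$, because $N$ is slowly varying in $E$.
- In between, $\rho\le C/E$ by (B.3), and the total mass is $O(N(E))$. The contribution is therefore $O\big(N\ln(1/N)\big)=O(N\ln h)$.

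Consequently

$$\gamma(E)-|F_0|\sim\frac{|\ln E|\,N(E)}{\alpha-1}. \tag{5.5}$$

## VI – STEPS OF INFINITE MEAN LENGTH

We now assume that the densities are bounded and that $f_j(\ell)\sim c_j\ell^{-1-\alpha}$ with $0<\alpha<1$. At the macroscopic scale, [4] found a weighted sum of free densities of states. We determine the spectrum at the scale of individual levels.

Fix $k>\max_j|\phi_j|$. Consider $M$ periods with $\theta=0$ modulo $\pi$ at both ends, and put $\Lambda=M^{1/\alpha}$. Let $\Theta(s)$ be the final phase at wave number $k+s/\Lambda$. The levels in the variable $s$ are counted by $\lfloor\Theta(s)/\pi\rfloor$.

### 1 — Freezing the small steps

Call a step *large* if $\ell>\epsilon\Lambda$. Let $\Theta_\epsilon(s)$ be the final phase when the wave number is $k+s/\Lambda$ on large steps and $k$ on all the others.

Here $v_0$ and $v_1$ are bounded away from zero, so $\partial_kg_\ell\le C\ell$. The argument leading to (B.1) needs only a bounded, non-increasing, integrable majorant of $f_j$. Applied separately to large and small lengths, it bounds both $\langle\Phi_i'\rangle$ and the density of $\Theta_\epsilon(s)$ modulo $\pi$.

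Varying the wave number on the small steps and using (3.10), we obtain

$$\langle|\Theta(s)-\Theta_\epsilon(s)|\rangle\le C\,\frac{|s|}\Lambda\,M\sum_j\int_0^{\epsilon\Lambda}\ell f_j(\ell)\,d\ell\le C|s|\,\epsilon^{1-\alpha}. \tag{6.1}$$

Since $\Theta_\epsilon(s)$ has a bounded density modulo $\pi$, the integer parts of $\Theta(s)/\pi$ and $\Theta_\epsilon(s)/\pi$ differ with probability $O(\epsilon^{(1-\alpha)/2})$.

### 2 — The large steps

For each type, the values $\ell/\Lambda$ of the large steps converge to a Poisson process of intensity $c_jy^{-1-\alpha}dy$ on $y>\epsilon$. Condition on their positions, label them $t=1,\dots,n$, and call $B_0,\dots,B_n$ the phase maps of the intervening blocks. These maps are independent of $s$ and of the large lengths.

The number of steps in each block tends to infinity in probability. The step matrices are bounded, and by Appendix A they preserve no common probability measure on the circle. Furstenberg's theorem [23] then shows that the norm of each block tends to infinity in probability. Conditioning a block to contain no large step does not affect this, because that event has probability bounded below.

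A matrix of large norm acts on the phase as a staircase. For $0<t<n$ there are angles $\vartheta_t^\pm$ such that

$$B_t(\theta)=\vartheta_t^++\pi\Big\lfloor\frac{\theta-\vartheta_t^-}\pi\Big\rfloor+o(1), \tag{6.2}$$

uniformly at any fixed distance from $\vartheta_t^-+\pi\mathbb Z$. For the end blocks, set $\vartheta_0^+=B_0(0)$ and $\vartheta_n^-=B_n^{-1}(0)$.

Let $d_t\in[0,\tau)$ be the length over which the flow of the large step $t$ carries $\vartheta^+_{t-1}$ to $\vartheta_t^-$ modulo $\pi$. The number of passages through $\vartheta_t^-$ during this step is, up to an integer independent of $s$,

$$\Big\lfloor\frac{\ell_t-d_t}\tau+s\lambda_t+o(1)\Big\rfloor,\qquad \lambda_t=\frac{k}{\pi q}\,\frac{\ell_t}\Lambda . \tag{6.3}$$

Here $q$ and $\tau$ refer to the type of the step. The errors in (6.2) are not amplified, since $\partial_\theta g_\ell$ is bounded uniformly in $\ell$.

The conditional density of $\ell_t/\Lambda$ converges in $L^1$, and $d_t$ is independent of the large lengths. The fractional parts $\xi_t$ of $(\ell_t-d_t)/\tau$ therefore become independent, uniform, and independent of the $\lambda_t$. In particular, the exceptional angles in (6.2) are avoided with probability arbitrarily close to one. Jointly for finitely many $s$,

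$$\Big\lfloor\frac{\Theta_\epsilon(s)}\pi\Big\rfloor-\Big\lfloor\frac{\Theta_\epsilon(0)}\pi\Big\rfloor\ \longrightarrow\ \sum_t\lfloor\xi_t+s\lambda_t\rfloor$$

in law.

We finally let $\epsilon\to0$, using (6.1). In the limiting process, the omitted steps contribute on average $O(\epsilon^{1-\alpha})$ points to a bounded window. The levels $k_i$ thus satisfy

$$\boxed{\ \big\{M^{1/\alpha}(k_i-k)\big\}\ \longrightarrow\ \bigcup_t\frac{\mathbb Z-\xi_t}{\lambda_t}\ } \tag{6.4}$$

in law. The $\xi_t$ are independent and uniform on $[0,1]$. The $\lambda_t$ form an independent Poisson process of intensity

$$\sum_jc_j\Big(\frac k{\pi q_j}\Big)^\alpha\lambda^{-1-\alpha}\,d\lambda .$$

The total density $\sum_t\lambda_t$ is finite. The ranked relative weights of the progressions have the Poisson–Dirichlet law $(\alpha,0)$ [24]. After unfolding, the level statistics therefore depend on $\alpha$ alone. They differ from those of a free particle, and also from Poisson statistics, since no gap exceeds $1/\max_t\lambda_t$.

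## VII – CONCLUSION

The two-level model can be solved without the Markov property. The price is that (3.7) is a convergent operator series, whereas the telegraph solution reduces to quadratures.

Broad laws of finite mean produce two kinds of singularity. At $E=\phi_j^2$ they give (4.2), which accounts for every discontinuity of the density of states within the regularly varying class. At $E=0$ they give (5.2) and (5.4). For $\alpha<1$ they change the local level statistics to (6.4).

The low energy laws have been proved for the integrated density of states only. The marginal case $\alpha=1$ and the higher derivatives of $\rho$ at the thresholds have not been treated.

## APPENDIX A: PROOF OF THE BOUND (3.5)

The argument is a direct form of the classical link between non-amenability and spectral gaps [25]. To $c\in\ell^2$ associate a function and a measure on the disc,

$$F_c(z)=\sum_{n\ge1}\bar c_n\frac{z^n}{\sqrt n},\qquad \mu_c=\frac1\pi|F_c'(z)|^2\,d^2z .$$

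The mass of $\mu_c$ is $\|c\|^2$. For vectors of norm at most one, Cauchy–Schwarz gives $\|\mu_c-\mu_d\|\le2\|c-d\|$.

Equation (3.3) shows that $F_c\circ g^j_\ell$ and $F_{e^{i\ell L_j}c}$ differ by a constant. Hence $e^{i\ell L_j}$ acts on $\mu_c$ by pull-back under $g^j_\ell$.

Suppose that (3.5) fails, say for $T_1T_0$. There are then $k_n\to k>0$ and unit vectors $c_n$ such that $\|T_0^*T_1^*c_n\|\to1$. Put $d_n=T_1^*c_n$, so that $\|d_n\|\to1$. By unitarity,

$$\big\langle\|e^{i\ell L_1}c_n-d_n\|^2\big\rangle_1=1-\|d_n\|^2\to0,$$

$$\big\langle\|e^{i\ell L_0}d_n-T_0^*d_n\|^2\big\rangle_0=\|d_n\|^2-\|T_0^*d_n\|^2\to0 .$$

Along a subsequence, it follows that $e^{i(\ell-\ell')L_j}d_n-d_n\to0$ for almost every pair of lengths $\ell,\ell'$ of type $j$, for both $j$.

Let $\mu$ be a weak limit point of $\mu_{d_n}$. It is a probability measure on the closed disc, invariant under $g^j_{\ell-\ell'}$ for almost every pair. Since the laws are non-lattice, these differences generate a dense subgroup of $\mathbb R$. Thus $\mu$ is invariant under both flows.

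The stabilizer of $\mu$ is a closed subgroup of the Möbius group of the disc. Its Lie algebra contains the fields $-2ikz+\phi_j(1-z^2)$ for both $j$, and hence contains $1-z^2$ and $-2iz$. Invariance under the first field concentrates $\mu$ on $\{-1,1\}$. This is incompatible with invariance under the rotations generated by the second. The contradiction proves (3.5).

## APPENDIX B: ESTIMATES ON THE KERNEL $K_j$

Fix the type $j$ and write $u=1/|v_j|$. Constants are uniform for bounded $k$.

**a) Phase densities.** Start a step of type $j'$ from a phase which is not a zero of $v_{j'}$. The outgoing phase has density $\sum f_{j'}(\ell)/|v_{j'}|$, the sum running over the lengths which lead to the given point. There is at most one such length, or else they are spaced by $\tau_{j'}\ge\pi/k$. By (3.9), the incoming forward and backward densities $p,w$ of a step of type $j$ satisfy

$$p,\ w\le\frac C{|v_{j'}|}. \tag{B.1}$$

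The uniform density also satisfies this bound.

The bound passes to the limit $P_j$ away from the zeros of $v_{j'}$. Such a zero is fixed by the flow $g^{j'}$, so by stationarity $P_j$ and $P_{j'}$ give it the same mass. This mass is zero, because (2.3) and (B.1) bound $P_{j'}$ near that point. Hence $P_j$ has a density obeying (B.1).

Using (2.3) once more, we get

$$p\le\frac Ck\ \text{ where }|v_j|<k,\qquad pu\le\frac{p+Cu}k\ \text{ everywhere}, \tag{B.2}$$

and likewise for $w$.

**b) Short lengths.** At most one short length connects two given phases. Along the corresponding trajectory, $u\le u(\theta)+u(\theta')$.

For $k\le|\phi_j|$ this holds because $|v_j|$ has no local minimum between consecutive zeros. For $k>|\phi_j|$, use (2.4). Either $u$ is largest at an endpoint, or the trajectory crosses its global maximum, which is at most $2k/q_j^2$. In the second case both endpoints have $u\ge k/q_j^2$.

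It follows that

$$K^{\rm short}\le\ell f_j(\ell)\,[u(\theta)+u(\theta')].$$

We have $u(\theta')\,d\theta'=d\ell$ at fixed $\theta$, and symmetrically at fixed $\theta'$. By (B.2), the short lengths greater than $\ell_*$ contribute to $\iint pK_jw$ at most

$$\frac2k\Big[\sup_{\ell>\ell_*}\ell\bar f(\ell)+C\int_{\ell_*}^\infty\ell\bar f(\ell)\,d\ell\Big]. \tag{B.3}$$

This tends to zero as $\ell_*\to\infty$. For $\ell_*=0$ it is $O(1/k)$.

**c) Continuity.** Let $k_n\to k>0$. Let $p_n,w_n$ satisfy (B.1) at $k_n$ and converge weakly to densities $p,w$. We show that the short contribution converges, even when $k$ is a threshold.

By (B.3) we may restrict to $\ell\le\ell_*$. On such a trajectory $|v_j|$ changes by a factor of at most $e^{2|\phi_j|\ell_*}$. If $|v_j(\theta)|<\delta$ with $\delta$ small, both endpoints lie where (B.2) bounds the densities. Since $\partial_kg_\ell$ is bounded, this region contributes at most a constant times the length of the set $\{|v_j|<\delta\}$. That length tends to zero with $\delta$, uniformly in $n$.

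On the remaining region the kernel is bounded. It is jointly continuous in $(k,\theta,\theta')$ at Lebesgue-almost every pair of phases. Weak convergence then gives the claim.

**d) Long lengths.** For $\ell_n>\tau_j/4$, monotonicity gives

$$\ell_n\bar f(\ell_n)\le\frac{16}{\tau_j}\int_{\ell_n-\tau_j/8}^{\ell_n}\ell\bar f(\ell)\,d\ell ,$$

and these intervals are disjoint. Equation (4.1) therefore yields $K^{\rm long}\le Ck/q_j$.

Away from the threshold the series (4.1) converges uniformly. It defines a bounded kernel, continuous almost everywhere, so the conclusion of c) holds for it too.

**e) The limit $M\to\infty$.** The bounds $C/k$ and $Ck/q_j$ are locally integrable on $k>0$ and uniform in the position of the step. Integrate the average of (3.10) between two values of $k$, and divide by $\pi Mm$. By c), d) and dominated convergence, the limit is the integrated form of (3.12).

The continuity statements used in part IV follow from c), d) and the weak continuity of $P_j$.

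## APPENDIX C: PASSAGE OF THE PHASE THROUGH A QUADRANT

The phase crosses multiples of $\pi/2$ only upwards, since there $\theta'=k$. In $(0,\pi/2)$, the variable $y=\frac12\ln\tan\theta$ runs from $-\infty$ to $+\infty$ and obeys

$$(y+W)'=k\cosh2y . \tag{C.1}$$

In $(\pi/2,\pi)$ the same equation holds after replacing $\theta$ by $\theta-\pi/2$ and $W$ by $-W$. Let $\phi_>$ and $\phi_<$ be the larger and the smaller of $|\phi_0|,|\phi_1|$.

**Proof of (a).** Define $y_1>0$ by $k\cosh2y_1=2\phi_>$. For $|y|\ge y_1$ we have $y'\ge\frac k2\cosh2y$. Each of the two outer regions is therefore crossed once, over a length of at most $1/\phi_>$, during which $W$ changes by at most 1.

In the middle region, (C.1) shows that $W$ can fall by at most $2y_1\le h+\ln(4\phi_>)$.

A fall by $h+\ln(4\phi_>)+3$ thus forces the phase to visit the interior of a quadrant of the second kind. Likewise, a rise of that size forces a visit to a quadrant of the first kind. Each cycle advances the phase by at least two quadrants, which proves (a).

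**Proof of (b).** Define $y_2>0$ by $k\cosh2y_2=\eta\phi_</2$. Then

$$2y_2\ge h-\ln(1/\eta)+\ln(\phi_</2).$$

During a passage through $(0,\pi/2)$, let $x_2$ be the first point at which $y=y_2$. Let $x_1$ be the last earlier point at which $y=-y_2$.

On $[x_1,x_2]$ we have $|y'|\ge\phi_</2$, and $y$ increases exactly on the steps of type 1. The interval therefore begins and ends on such steps. Since $y$ is monotone on each step, one step contributes to $\int k\cosh2y\,dx$ at most

$$\frac2{\phi_<}\int_{-y_2}^{y_2}k\cosh2y\,dy\le\eta .$$

Integrating (C.1) gives $W(x_1)-W(x_2)\ge2y_2-\eta n$. This is (b). The other quadrant is treated symmetrically.
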